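# Sharp global second-order estimates for general convex integrands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the homogeneous Dirichlet and Neumann problems for $-\operatorname{div}(\nabla F(\nabla u))=f$, where $F$ is convex and $f\in L^2$. In a convex domain, the stress field $\nabla F(\nabla u)$ satisfies a global $W^{1,2}$ estimate if and only if $F$ is quasiuniformly convex. No radial or Finsler structure is needed. The constant is explicit, and it is attained in every dimension and for every ellipticity ratio. Nonconvex domains are treated under a condition on the negative part of the curvature alone. The main tool is a Reilly identity valid for every smooth convex integrand.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain. Consider the functional
$$J(u)=\int_\Omega F(\nabla u)\,dx-\int_\Omega fu\,dx$$
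with $F$ convex, and set $\mathcal A=\nabla F$. The associated Dirichlet and Neumann problems are
$$-\operatorname{div}\mathcal A(\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\tag{D}$$
$$-\operatorname{div}\mathcal A(\nabla u)=f\ \text{ in }\Omega,\qquad \mathcal A(\nabla u)\cdot\nu=0\ \text{ on }\partial\Omega.\tag{N}$$
Here $\nu$ is the outer unit normal, and data for (N) always have mean zero. We ask for which $F$, and with which constant $C$, one has
$$\|\nabla(\mathcal A(\nabla u))\|_{L^2(\Omega)}\le C\|f\|_{L^2(\Omega)}.\tag{1.1}$$

Cianchi and Maz'ya [4] proved (1.1) for radial integrands $B(|\xi|)$. Antonini, Cianchi, Ciraolo, Farina and Maz'ya [2] extended it to integrands $B(H(\xi))$, with $H$ a uniformly convex norm. Their domains are either convex or have curvature that is small in a capacitary sense. In the convex case their constant is an upper bound $K$ for the ratio of the eigenvalues of $\nabla\mathcal A$. Related global results for $p$-Laplace type and radial operators are in [12, 15].

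Without such structure, the results known to us are local. Guarnotta and Mosconi [7] treated quasiuniformly convex integrands and gave examples of failure outside this class. De Filippis, Kuusi and Mingione [5] treated possibly nonvariational fields with $p$-growth.

We prove that quasiuniform convexity is necessary and sufficient for (1.1) in convex domains. We also replace the constant $K$ of [2] by the optimal one, which is at most $\sqrt K$.

As in [2, 4], the proof starts by integrating the square of the equation. The difficulty is the boundary term in (D), which contains tangential derivatives of $\partial_\nu u$. They cancel pointwise when $F=B(H)$, but not in general. By differentiating along the family $\mathcal A(t\nabla u)$, $0\le t\le1$, we show that the boundary term is a tangential divergence plus a combination of the principal curvatures with nonnegative coefficients.

## 2. Main results

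Throughout, $F\in C^1(\mathbb R^n)$ is strictly convex, $F(\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$, $F(0)=0$ and $\mathcal A(0)=0$. Thus $\mathcal A$ is a homeomorphism of $\mathbb R^n$. For matrices, $|\cdot|$ is the Frobenius norm and $\|\cdot\|$ is the operator norm.

As in [7], $F$ is called *$K$-quasiuniformly convex* if $\mathcal A\in W^{1,1}_{\rm loc}(\mathbb R^n)$ and
$$\lambda_{\max}(\nabla\mathcal A)\le K\lambda_{\min}(\nabla\mathcal A)\quad\text{a.e.}\tag{2.1}$$
By [2, Lemma 3.2], the integrands of that paper satisfy (2.1) with, in its notation,
$$K=\frac{\Lambda\max\{1,s_b\}}{\lambda\min\{1,i_b\}}.$$
Sums such as $H_1^p+H_2^q$, with two different norms as in [2], also qualify. So does $|\xi-\xi_0|^p+|\xi+\xi_0|^p-2|\xi_0|^p$, for $p>1$.

Let $X=W^{1,1}_0(\Omega)$ for (D) and $X=W^{1,1}(\Omega)$ for (N). For bounded $f$, a *weak solution* is a minimizer of $J$ in $X$. It exists and is unique, up to constants for (N).

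For $f\in L^2(\Omega)$, a *generalized solution* is a finite a.e. limit $u$ of weak solutions with bounded data $f_k\to f$ in $L^2(\Omega)$, such that the truncations $T_hu=\max\{-h,\min\{u,h\}\}$ belong to $X$. Its gradient is defined by $\nabla T_hu=\chi_{\{|u|<h\}}\nabla u$. This includes the generalized solutions of [2].

Set
$$C_{n,K}=\Big(1+\frac{n-1}{n}\,\frac{(K-1)^2}{2K}\Big)^{1/2}.$$
Then $C_{2,K}=\frac{K+1}{2\sqrt K}$ and $C_{n,K}\le\sqrt K$.

**Theorem 2.1 (Convex domains).** *Let $F$ be $K$-quasiuniformly convex, and let $\Omega$ be convex, with diameter $d_\Omega$. Let $u$ be a generalized solution to (D) or (N) with $f\in L^2(\Omega)$. Then $\mathcal A(\nabla u)\in W^{1,2}(\Omega)$, and*
$$\|\nabla(\mathcal A(\nabla u))\|_2\le C_{n,K}\|f\|_2,\qquad \|\mathcal A(\nabla u)\|_2\le c(n,K)\,d_\Omega\|f\|_2.\tag{2.2}$$
*If also $\lambda\,\mathrm{Id}\le\nabla\mathcal A\le\Lambda\,\mathrm{Id}$ for constants $0<\lambda\le\Lambda$, then for (D) one can replace $C_{n,K}$ by $C_{2,\Lambda/\lambda}$.*

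The assumption on $F$ cannot be weakened.

**Theorem 2.2 (Necessity).** *Fix $\Omega$ and one of the problems (D), (N). Suppose that, for every $f\in C_0^\infty(\Omega)$ with mean zero, the weak solution satisfies $\mathcal A(\nabla u)\in W^{1,2}(\Omega)$ and (1.1). Then $C\ge1$, and $F$ is $K$-quasiuniformly convex for the number $K\ge1$ defined by $C_{2,K}=C$.*

Thus, in the plane, the best constant for each $F$, each convex domain and either problem is $C_{2,K}$, where $K$ is the least constant in (2.1). In every dimension, applying Theorem 2.2 to a quadratic $F$ shows that the constant $C_{2,\Lambda/\lambda}$ in Theorem 2.1 is optimal. The constant $C_{n,K}$ is optimal too.

**Theorem 2.3 (Best constants).** *Let $K\ge1$.*

*(i) For every $n\ge2$, the first inequality in (2.2) is an equality for some $K$-quasiuniformly convex $F$, some convex $\Omega$ and some nonconstant solution to (N).*

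*(ii) Let $n\ge4$. If (1.1) holds for (D) in some domain, for all $K$-quasiuniformly convex $F$, then*
$$C^2\ge1+\frac{n-3}{n-2}\,\frac{(K-1)^2}{2K}.$$

Hence the best dimension-free constant is $\big(\frac{K^2+1}{2K}\big)^{1/2}$ for each problem separately. For (D) alone, under (2.1) and in a fixed dimension $n\ge3$, we do not determine the exact value.

We turn to nonconvex domains. Given $L>0$ and $\theta\ge0$, we call $\Omega$ an *$(L,\theta)$-domain* if the following holds at each boundary point, in suitable orthogonal coordinates centered there. There are $R>0$, an $L$-Lipschitz function $\varphi$ on $\mathbb R^{n-1}$ and a finite measure $\mu\ge0$ on $\mathbb R^{n-1}$ such that
$$\Omega\cap B_R=\{x_n>\varphi(x')\}\cap B_R,\qquad \nabla^2\varphi\ge-\mu\,\mathrm{Id}\ \text{ in }\mathcal D'(\{|x'|<R\}),$$
and
$$\int v(x',0)^2\,d\mu\le\theta\int_{\{x_n>0\}}|\nabla v|^2dx\quad\text{for all Lipschitz }v\text{ supported in }B_R.\tag{2.3}$$
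The positive part of the curvature is unrestricted and may be singular.

For (D) we need a counterpart of the condition $s_b<\infty$ of [2]: for some $S\ge1$,
$$\|\nabla\mathcal A(\xi)\|\,|\xi|^2\le S\,\mathcal A(\xi)\cdot\xi\quad\text{for a.e. }\xi.\tag{2.4}$$

**Theorem 2.4 (One-sided curvature condition).** *Let $F$ be $K$-quasiuniformly convex. For (N), set $\Gamma=1$. For (D), assume (2.4) and set $\Gamma=(n-1)S$. Let $\Omega$ be an $(L,\theta)$-domain with*
$$\Big(\frac{K+1}2-\frac1n\Big)\,\Gamma\,(1+L)^2\,\theta<1.\tag{2.5}$$
*Then every generalized solution with $f\in L^2(\Omega)$ satisfies*
$$\|\mathcal A(\nabla u)\|_{W^{1,2}(\Omega)}\le c(K,\Gamma,\Omega)\|f\|_2.$$

This contains Theorems 2.3 and 2.4 of [2]. Indeed, the integrands there satisfy (2.4) with $S=\Lambda\max\{1,s_b\}/\lambda$. The trace inequalities of [2, Section 6] give (2.3), with $\theta$ small, for $\mu=|\nabla^2\varphi|\,dx'$ restricted to a small ball. Semiconvex domains, studied for the Laplacian in [13], are also covered: for them $\mu$ has bounded density, so $\theta\to0$ as $R\to0$. We do not claim that the threshold (2.5) is optimal.

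Assumption (2.4) cannot simply be dropped.

**Proposition 2.5.** *For every integer $m\ge2$ there are a quasiuniformly convex $F$ on $\mathbb R^2$, a bounded $C^m$ domain $\Omega$ and $f\in L^\infty(\Omega)$ for which the weak solution to (D) has $\mathcal A(\nabla u)\notin W^{1,2}(\Omega)$.*

## 3. The functions $F$ and $\mathcal A$

We use the following theorem of Kovalev [8]. Suppose that $n\ge2$ and that a nonconstant map $\mathcal A:\mathbb R^n\to\mathbb R^n$ satisfies
$$|\mathcal A(\xi)-\mathcal A(\eta)|\,|\xi-\eta|\le C\,(\mathcal A(\xi)-\mathcal A(\eta))\cdot(\xi-\eta)\quad\text{for all }\xi,\eta.\tag{3.1}$$
Then $\mathcal A$ is quasisymmetric, with a modulus depending only on $C$. In particular it is quasiconformal, so it belongs to $W^{1,n}_{\rm loc}$, is differentiable a.e., and maps null sets to null sets. The next lemma is essentially known [7, 8].

**Lemma 3.1.** *$F$ is $K$-quasiuniformly convex if and only if (3.1) holds with $C=C_{2,K}$. In that case the function $b(t)=\min_{|\xi|=t}\mathcal A(\xi)\cdot\xi/t$ increases continuously from $0$ to $\infty$, and*
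$$|\mathcal A(\eta)|\le c(K)\,b(t)\quad\text{if }|\eta|\le2t.\tag{3.2}$$

*Proof.* By the sharp Kantorovich inequality, a symmetric matrix $A\ge0$ satisfies $\lambda_{\max}\le K\lambda_{\min}$ if and only if $|Av||v|\le C_{2,K}Av\cdot v$ for all $v$. These matrices form a convex cone, so (2.1) is preserved by mollification. Integrating along segments and passing to the limit gives (3.1).

Conversely, (3.1) and Kovalev's theorem give Sobolev regularity, and (2.1) follows at the points of differentiability.

The stated behavior of $b$ follows from convexity and superlinearity. If $\xi$ attains the minimum defining $b(t)$, quasisymmetry and (3.1) give $|\mathcal A(\eta)|\le c|\mathcal A(\xi)|\le c\,C_{2,K}\,b(t)$. ∎

By (3.2), $F(\xi)$ is comparable to the doubling Young function $\int_0^{|\xi|}b$. The standard density theorem in Orlicz–Sobolev spaces then shows that $\inf_XJ$ can be computed on $C_0^\infty(\Omega)$ for (D), and on $C^\infty(\overline\Omega)$ for (N).

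Call $F$ *regular* if it is smooth and $c_1\mathrm{Id}\le\nabla\mathcal A\le c_2\mathrm{Id}$ for some $c_1,c_2>0$. We write $\rho_\delta$ for a standard mollifier of radius $\delta$.

**Lemma 3.2.** *Let $F$ be $K$-quasiuniformly convex. There are regular $K$-quasiuniformly convex integrands $F_j$ whose gradients $\mathcal A_j$ converge to $\mathcal A$ locally uniformly. If (2.4) holds, one can also arrange that*
$$\|\nabla\mathcal A_j(\xi)\|\,|\xi|^2\le S\,\mathcal A_j(\xi)\cdot\xi+\tau|\xi|,\qquad\text{with }\tau=1/j.\tag{3.3}$$

*Proof.* Let $\varepsilon=1/j$. The gradient $\mathcal A^\varepsilon$ of the Moreau envelope of $F$ is given by
$$\mathcal A^\varepsilon(\xi)=\mathcal A(\zeta),\qquad \xi=\zeta+\varepsilon\mathcal A(\zeta).$$
It is Lipschitz. Since $|\zeta|\le|\xi|$, it converges to $\mathcal A$ locally uniformly.

As observed in [7], the map $\zeta\mapsto\xi$ is quasiconformal. So for a.e. $\xi$ we have $\nabla\mathcal A^\varepsilon(\xi)=A(\mathrm{Id}+\varepsilon A)^{-1}$, where $A=\nabla\mathcal A(\zeta)$. Hence $\mathcal G(\xi)=\mathcal A^\varepsilon(\xi)+\varepsilon\xi$ satisfies (2.1). We take $\mathcal A_j=\mathcal G*\rho_\delta-(\mathcal G*\rho_\delta)(0)$, with $\delta$ small.

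Assume (2.4), and let $a=\|A\|$. By the Cauchy–Schwarz inequality,
$$\|\nabla\mathcal A^\varepsilon(\xi)\||\xi|^2\le\frac{a\,(|\zeta|+\varepsilon|\mathcal A(\zeta)|)^2}{1+\varepsilon a}\le a|\zeta|^2+\varepsilon|\mathcal A(\zeta)|^2\le S\,\mathcal A^\varepsilon(\xi)\cdot\xi.$$
So $\mathcal G$ satisfies (2.4). If $\ell$ is its Lipschitz constant, then $\mathcal G(\xi)\cdot\xi/|\xi|$ is $2\ell$-Lipschitz and $|\mathcal A_j-\mathcal G|\le2\ell\delta$. Averaging gives (3.3) as soon as $5S\ell\delta\le1/j$. ∎

For a matrix $N$, put $\sigma(N)=(\operatorname{tr}N)^2-\operatorname{tr}(N^2)$. The first inequality below refines a matrix lemma of [7] by keeping the diagonal terms.

**Lemma 3.3.** *Let $N=AM$, where $A$ and $M$ are symmetric, $A>0$ and $\lambda_{\max}(A)\le K\lambda_{\min}(A)$. Then*
$$|N|^2\le C_{n,K}^2(\operatorname{tr}N)^2-\frac{K^2+1}{2K}\,\sigma(N),\tag{3.4}$$
$$\|N\|\le\Big(\frac{K+1}2-\frac1n\Big)^{1/2}\big(\operatorname{tr}(N^2)\big)^{1/2}+\frac{|\operatorname{tr}N|}n.\tag{3.5}$$

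*Proof.* We may take $A=\operatorname{diag}(a_i)$. With $m=\frac{K^2+1}{2K}$ we have $a_i^2+a_j^2\le2ma_ia_j$. Therefore
$$m\operatorname{tr}(N^2)-|N|^2\ge(m-1)\sum_iN_{ii}^2\ge\frac{m-1}n(\operatorname{tr}N)^2.$$
This is (3.4), because $C_{n,K}^2=m-\frac{m-1}n$.

Next let $P=A^{1/2}MA^{1/2}$, so that $|P|^2=\operatorname{tr}(N^2)$ and $\operatorname{tr}P=\operatorname{tr}N$. For unit vectors $x,y$ we have $Ny\cdot x=\operatorname{tr}(PE)$, where $E$ is the symmetric part of $A^{1/2}x\otimes A^{-1/2}y$. Now $\operatorname{tr}E=x\cdot y$ and $|E|^2\le\frac12(K+(x\cdot y)^2)$. The trace-free part of $E$ thus has squared norm at most $\frac{K+1}2-\frac1n$, and (3.5) follows. ∎

## 4. A boundary identity for stress fields

Let $D$ be an open set with smooth boundary. At a boundary point, let $e_1,\dots,e_{n-1}$ be orthonormal principal directions, and let $\partial_i$ denote differentiation along $e_i$. Then $\partial_i\nu=\kappa_ie_i$, and $\kappa_i\ge0$ if $D$ is convex. For a symmetric matrix $A$, set
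$$\det\nolimits_iA=(A\nu\cdot\nu)(Ae_i\cdot e_i)-(A\nu\cdot e_i)^2.$$

**Theorem 4.1 (Reilly identity for convex integrands).** *Let $F$ be smooth and let $\phi\in C_0^\infty(\mathbb R^n)$. Near $\operatorname{supp}\phi$, let $v$ be smooth on $\overline D$ and satisfy the boundary condition in (D) or (N). Set $V=\mathcal A(\nabla v)$. Then*
$$\int_D\sigma(\nabla V)\phi\,dx=\int_{\partial D}\Big(\phi\sum_i\kappa_iq_i-Z\cdot\nabla\phi\Big)d\mathcal H^{n-1}-\int_D(V\operatorname{div}V-\nabla V\,V)\cdot\nabla\phi\,dx,\tag{4.1}$$
*where $q_i\ge0$ and $Z$ are as follows. For (N), $q_i=(V\cdot e_i)^2$ and $Z=0$. For (D), with $V_t=\mathcal A(t\nabla v)$ and $\dot V_t=\partial_tV_t$,*
$$q_i=2|\nabla v|^2\int_0^1t\det\nolimits_i\nabla\mathcal A(t\nabla v)\,dt,\qquad Z=\int_0^1\big((V_t\cdot\nu)\dot V_t-(\dot V_t\cdot\nu)V_t\big)dt.$$

The Neumann case is classical [6, Section 3.1]. For $F=B(H)$, the Dirichlet case is the identity of [2, Section 4].

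*Proof.* For vector fields $U,W$ on $\partial D$, define
$$I(U,W)=\sum_i\big[(U\cdot\nu)(\partial_iW\cdot e_i)-(U\cdot e_i)(\partial_iW\cdot\nu)\big].$$
The field $V\operatorname{div}V-\nabla V\,V$ has divergence $\sigma(\nabla V)$ and normal component $I(V,V)$. Since $Z$ is tangential, it suffices to prove that
$$I(V,V)=\sum_i\kappa_iq_i+\operatorname{div}_TZ.\tag{4.2}$$
For (N), differentiating $V\cdot\nu=0$ gives $\partial_iV\cdot\nu=-\kappa_iV\cdot e_i$, and (4.2) follows.

For (D), the product rule gives
$$I(U,W)-I(W,U)=\operatorname{div}_T\big((U\cdot\nu)W-(W\cdot\nu)U\big),$$
because the two terms $\sum_i\kappa_i(U\cdot e_i)(W\cdot e_i)$ cancel. Hence
$$\frac d{dt}I(V_t,V_t)=2I(\dot V_t,V_t)+\operatorname{div}_T\big((V_t\cdot\nu)\dot V_t-(\dot V_t\cdot\nu)V_t\big).\tag{4.3}$$
On the boundary, $\nabla v=s\nu$ with $s=\partial_\nu v$. Writing $A_t=\nabla\mathcal A(ts\nu)$, we have
$$\dot V_t=sA_t\nu,\qquad\partial_iV_t=t(\partial_is)A_t\nu+ts\kappa_iA_te_i.$$
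The $i$-th summand of $I(\dot V_t,V_t)$ is antisymmetric in the pair $(\dot V_t,\partial_iV_t)$. The term containing $\partial_is$ therefore drops out, and
$$I(\dot V_t,V_t)=ts^2\sum_i\kappa_i\det\nolimits_iA_t.$$
Since $V_0=0$, integrating (4.3) over $[0,1]$ proves (4.2). Finally, $\det_iA_t\ge0$ by the convexity of $F$. ∎

**Lemma 4.2.** *In the Dirichlet case of Theorem 4.1, condition (2.1) implies $|Z|\le2K^2|V|^2$. If $\mathcal A$ satisfies the inequality in (3.3), then $q_i\le(S+\tau)|V|^2+\tau$.*

*Proof.* The number $\dot V_t\cdot\nu=sA_t\nu\cdot\nu$ does not change sign with $t$, and $|\dot V_t|\le K|\dot V_t\cdot\nu|$. Thus $\int_0^1|\dot V_t|\,dt\le K|V|$, which gives the bound on $Z$.

By (3.3), $t|s|\,\|A_t\|\le S|V_t\cdot\nu|+\tau$. Consequently
$$q_i\le2\int_0^1|\dot V_t\cdot\nu|\,\big(S|V_t\cdot\nu|+\tau\big)\,dt\le S|V|^2+2\tau|V|\le(S+\tau)|V|^2+\tau.\qquad∎$$

## 5. Global estimates: convex domains

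In this section $F$ is $K$-quasiuniformly convex. The first two lemmas hold in every bounded Lipschitz domain. They use the truncation method of [3].

**Lemma 5.1.** *Let $u$ be a weak solution with $V=\mathcal A(\nabla u)\in W^{1,2}(\Omega)$. For every $\varepsilon>0$,*
$$\|V\|_2\le\varepsilon\|\nabla V\|_2+c(\varepsilon,K,\Omega)\|f\|_2.$$
*If $\Omega$ is convex, then $\|V\|_2\le c(n,K)\,d_\Omega(\|\nabla V\|_2+\|f\|_2)$.*

*Proof.* We may assume $f\neq0$. Comparing $u$ with $u-sT_hu$ and letting $s\to0^+$ gives $\int_{\{|u|<h\}}V\cdot\nabla u\le\int_\Omega fT_hu$. Hence, for $t>0$,
$$b(t)\int_{\{|u|<h,\ |\nabla u|>t\}}|\nabla u|\,dx\le\int_\Omega fT_hu\,dx\le h\|f\|_1.\tag{5.1}$$
For (N), normalize $u$ to have median zero. Then $\|T_hu\|_1\le P\|\nabla T_hu\|_1$ with a Poincaré constant $P=P(\Omega)$. In a convex domain one can take $P=d_\Omega$, by [1]. With $m=\|f\|_1/b(t)$, we obtain
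$$|\{|u|\ge h\}|\le P\Big(\frac{t|\Omega|}h+m\Big),\qquad|\{|\nabla u|>t\}|\le|\{|u|\ge h\}|+\frac{hm}t.\tag{5.2}$$
Given $\delta\in(0,1)$, choose $t$ so that $m=\delta^2|\Omega|/P$, and take $h=Pt/\delta$. By (3.2) and (5.2),
$$|V|\le\frac{cP\|f\|_1}{\delta^2|\Omega|}\quad\text{outside a set of measure at most }3\delta|\Omega|.$$
On the exceptional set, apply the Hölder and Sobolev inequalities. For small $\delta$ this gives the first assertion. For the second, take $\delta=1/6$ and use the inequality $\|V-V_\Omega\|_2\le d_\Omega\|\nabla V\|_2$ of [14], where $V_\Omega$ is the mean of $V$. ∎

**Lemma 5.2.** *Let $F_j$ be regular and $K$-quasiuniformly convex, with $\mathcal A_j\to\mathcal A$ locally uniformly. Suppose that, for every datum $f\in C_0^\infty(\Omega)$, the stress fields $V_j$ of the problems for $F_j$ satisfy*
$$\limsup_j\|V_j\|_2\le c_1\|f\|_2,\qquad\limsup_j\|\nabla V_j\|_2\le c_2\|f\|_2.$$
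*Then the stress field of every generalized solution for $F$ belongs to $W^{1,2}(\Omega)$ and satisfies the same bounds.*

*Proof. Step 1: bounded data.* Let $f\in L^\infty(\Omega)$. Choose uniformly bounded data $f_j\in C_0^\infty(\Omega)$ converging to $f$ in $L^2$. After passing to a subsequence of $\{F_j\}$, the assumed bounds hold for $V_j=\mathcal A_j(\nabla u_j)$, where $u_j$ is the normalized solution for $(F_j,f_j)$. We may assume that $V_j\to V$ weakly in $W^{1,2}(\Omega)$ and a.e.

Letting $h\to\infty$ in (5.1) gives
$$b_j(t)\int_{\{|\nabla u_j|>t\}}|\nabla u_j|\,dx\le c\|\nabla u_j\|_1.$$
Since $b_j(t)\to b(t)$ and $b(\infty)=\infty$, the gradients are bounded in $L^1$ and equi-integrable. The inequality $b_j(|\nabla u_j|)\le|V_j|$ shows that they are bounded at a.e. point, so $\nabla u_j\to\mathcal A^{-1}(V)$ a.e.

Thus a subsequence of $u_j$ converges in $X$ to some $u$ with $\mathcal A(\nabla u)=V$. By Fatou's lemma and the minimality of $u_j$, we have $J(u)\le J(v)$ for every smooth competitor $v$. By the remark after Lemma 3.1, $u$ is the weak solution. The bounds follow by lower semicontinuity.

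*Step 2: general data.* Let $u_k\to u$ be as in the definition of a generalized solution. By Step 1, along a subsequence, $\mathcal A(\nabla u_k)\to V$ weakly in $W^{1,2}(\Omega)$ and a.e. By (5.1), the functions $\nabla T_hu_k$ are equi-integrable. Whenever $|\{|u|=h\}|=0$, they therefore converge in $L^1$ to $\chi_{\{|u|<h\}}\mathcal A^{-1}(V)$. Hence $\mathcal A(\nabla u)=V$, and the bounds follow. ∎

The same argument shows that generalized solutions exist. Indeed, by (5.1) and (5.2), a sequence of normalized weak solutions with data bounded in $L^1$ has a subsequence converging a.e. to a finite limit.

We shall use a classical regularity result [9, 11]. Let $F$ be regular, let $g$ be smooth and let $c\in\{0,1\}$. Then $W^{1,2}$ solutions of $-\operatorname{div}\mathcal A(\nabla v)+cv=g$ are smooth in the interior. They are also smooth up to any smooth boundary portion on which the condition in (D) or (N) holds.

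*Proof of Theorem 2.1.* By Lemmas 3.2 and 5.2, we may assume that $F$ is regular and $f\in C_0^\infty(\Omega)$. For the last assertion we use the approximation $\mathcal A*\rho_\delta-(\mathcal A*\rho_\delta)(0)$ instead, which preserves $\lambda$ and $\Lambda$.

*Step 1.* Let $\partial\Omega$ be smooth. Put $A=\nabla\mathcal A(\nabla u)$ and $M=\nabla^2u$, so that $\nabla V=AM$. Formula (4.1), with $\phi=1$ near $\overline\Omega$, gives $\int_\Omega\sigma(\nabla V)\ge0$. Integrating (3.4) proves the first estimate in (2.2), and Lemma 5.1 gives the second.

*Step 2.* Still with smooth boundary, consider (D) under the bounds $\lambda\,\mathrm{Id}\le\nabla\mathcal A\le\Lambda\,\mathrm{Id}$. Set $\mathcal G(\xi)=(\lambda+\Lambda)\mathcal A(\xi)-\lambda\Lambda\xi$. Then $\nabla\mathcal G\ge(\nabla\mathcal A)^2$. Write $G=\nabla\mathcal G(\nabla u)$.

From (4.1) for the field $\mathcal G+\mathrm{id}$, subtract (4.1) for $\mathcal G$ and for $\mathrm{id}$. Since $\det_i(P+\mathrm{Id})\ge\det_iP+1$ for $P\ge0$, we obtain $\int_\Omega\operatorname{tr}(GM^2)\le\int_\Omega\operatorname{tr}(GM)\,\Delta u$. Therefore
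$$\int_\Omega|\nabla V|^2\le\int_\Omega\operatorname{tr}(GM^2)\le\int_\Omega\big(-(\lambda+\Lambda)f-\lambda\Lambda\Delta u\big)\Delta u\le\frac{(\lambda+\Lambda)^2}{4\lambda\Lambda}\int_\Omega f^2.$$

*Step 3.* In general, take smooth convex domains $\Omega_j\uparrow\Omega$ containing $\operatorname{supp}f$. Let $u_j$ be the solutions in $\Omega_j$, with stress fields $V_j$. For (N), let $u_j$ have mean zero on a fixed ball.

By Step 1, the norms $\|V_j\|_{W^{1,2}(\Omega_j)}$ are bounded. Since $\mathcal A$ is bi-Lipschitz, a subsequence of $u_j$ converges in $W^{1,2}_{\rm loc}(\Omega)$ to some $w\in W^{1,2}(\Omega)$, and $\chi_{\Omega_j}V_j\rightharpoonup\mathcal A(\nabla w)$ in $L^2(\Omega)$. For (D), the zero extensions of $u_j$ also converge weakly in $W^{1,2}_0(\Omega)$. Passing to the limit in the weak formulation shows that $w$ is the solution in $\Omega$. The estimates persist by lower semicontinuity. ∎

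## 6. Global estimates: nonconvex domains

*Proof of Theorem 2.4.* Let $F$ be one of the regular integrands of Lemma 3.2, and let $f\in C_0^\infty(\Omega)$. For (N), set $\tau=0$. By Lemma 5.2, it suffices to show for small $\tau$ that
$$\|V\|_{W^{1,2}(\Omega)}^2\le c(K,\Gamma,\Omega)\big(\|f\|_2^2+\tau\big).\tag{6.1}$$

*Step 1: smoothing a chart.* Fix a chart as in (2.3), and let $r=R/(4+4L)$. Put
$$\varphi_j=\varphi*\rho_{1/j}+2L/j,\qquad\mu_j=\mu*\rho_{1/j},\qquad E=\{x_n>\varphi\},\qquad E_j=\{x_n>\varphi_j\}.$$
Then $\overline{E_j}\subset E$, and each compact subset of $E$ lies in $E_j$ for large $j$. Also $\nabla^2\varphi_j\ge-\mu_j\mathrm{Id}$ for $|x'|<R/2$. Hence, on $\partial E_j\cap B_r$,
$$\kappa_i\,d\mathcal H^{n-1}\ge-\mu_j\,dx'.\tag{6.2}$$
Averaging over translations shows that (2.3) holds for $\mu_j$ and for functions supported in $B_{R/2}$. Apply it to $v(x',|x_n|+\varphi_j(x'))$. For large $j$ and Lipschitz $v$ supported in $B_r$, this gives
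$$\int v(x',\varphi_j(x'))^2\mu_j\,dx'\le\theta(1+L)^2\int_{E_j}|\nabla v|^2dx.\tag{6.3}$$

*Step 2: approximating the solution.* Write $Y=W^{1,2}_0$ for (D) and $Y=W^{1,2}$ for (N). Take $\eta,\eta_1\in C_0^\infty(B_R)$, with $\eta_1=1$ on $B_r$ and $\eta=1$ near $\operatorname{supp}\eta_1$. The function $w=\eta u\in Y(E)$ satisfies
$$\int_E\big((\mathcal A(\nabla w)-G)\cdot\nabla\psi+(w-g)\psi\big)dx=0\quad\text{for }\psi\in Y(E),\tag{6.4}$$
where
$$G=(1-\eta_1)\mathcal A(\nabla w),\qquad g=w+\eta_1f-V\cdot\nabla\eta_1.$$
Both $G$ and $g$ belong to $L^2(E)$. Let $w_j\in Y(E_j)$ solve the same problem in $E_j$, with the same $G$ and $g$. We claim that $\|w_j-w\|_{W^{1,2}(E_j)}\to0$.

For (D) this is Céa's lemma, since $\mathcal A$ is Lipschitz and strongly monotone. For (N), extend $w_j$ by reflection to a bounded sequence in $W^{1,2}(E)$, and test both equations with $w_j-w$. Strong monotonicity bounds $\|w_j-w\|^2_{W^{1,2}(E_j)}$ by a multiple of the integral in (6.4) taken over $E\setminus E_j$, which tends to zero.

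In $E_j\cap B_r$ we have $-\operatorname{div}\mathcal A(\nabla w_j)=f_j$, where $f_j=f+u-w_j$. Since $u$ is smooth in $\Omega$, the function $w_j$ is smooth on $\overline{E_j}\cap B_r$.

*Step 3: the estimate.* Let $W=\mathcal A(\nabla w_j)$, $N=\nabla W$ and $\zeta\in C_0^\infty(B_r)$. We use (4.1) in $E_j$ with $\phi=\zeta^2$. In both problems $\sum_iq_i\le(\Gamma+n\tau)|W|^2+n\tau$, by Lemma 4.2 in the case of (D). So (6.2) and (6.3) give
$$-\int_{\partial E_j}\zeta^2\sum_i\kappa_iq_i\le\theta(1+L)^2\int_{E_j}\Big((\Gamma+n\tau)\big|\nabla(|W|\zeta)\big|^2+n\tau|\nabla\zeta|^2\Big).$$
Lemma 4.2 and the $W^{1,1}$ trace inequality on a Lipschitz graph give
$$\int_{\partial E_j}|Z||\nabla\zeta^2|\le c\int_{E_j}\big(|W|\,\|N\|\,|\zeta||\nabla\zeta|+|W|^2|\nabla^2\zeta^2|\big).$$
Since $|\nabla|W||\le\|N\|$, Young's inequality yields, for every $\varepsilon>0$,
$$\int_{E_j}\operatorname{tr}(N^2)\zeta^2\le\big(\theta(1+L)^2(\Gamma+n\tau)+\varepsilon\big)\int_{E_j}\|N\|^2\zeta^2+c_\varepsilon\int_{E_j\cap B_r}(f_j^2+|W|^2+\tau).$$
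By (3.5),
$$\|N\|^2\le\Big(\frac{K+1}2-\frac1n+\varepsilon\Big)\operatorname{tr}(N^2)+c_\varepsilon f_j^2.$$
For small $\varepsilon$ and $\tau$, condition (2.5) lets us absorb the term containing $\|N\|^2$. Letting $j\to\infty$, we obtain
$$\int_\Omega|\nabla V|^2\zeta^2\le c\big(\|f\|_2^2+\|V\|_2^2+\tau\big).$$
For $\zeta\in C_0^\infty(\Omega)$ the same computation applies directly to $u$, with no boundary terms. A finite covering of $\overline\Omega$ and Lemma 5.1 give (6.1). ∎

*Proof of Proposition 2.5.* Let $p=1+\frac1{2m}$, $\xi_0=(0,1)$ and
$$F(\xi)=\tfrac1p\big(|\xi-\xi_0|^p-1\big)+\xi_2.$$
Then $K=2m$ and $\mathcal A(\xi)=a(\xi-\xi_0)+\xi_0$, where $a(\zeta)=|\zeta|^{p-2}\zeta$.

*Step 1: a boundary layer.* We use the periodic $p$-harmonic functions of Wolff and Lewis [16, 10]. The function $e^{-x_2}g(x_1)$ is $p$-harmonic if
$$\big((p-1)g'^2+g^2\big)g''+\big((2p-3)g'^2+(p-1)g^2\big)g=0.$$
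Writing $(g,g')=\varrho(\sin\phi,\cos\phi)$, this becomes
$$\phi'=\frac{p-1}{(p-1)\cos^2\phi+\sin^2\phi},\qquad\frac{d\log\varrho}{d\phi}=\frac{2-p}{p-1}\sin\phi\cos\phi.$$
So there is a smooth periodic solution with $g^2+g'^2\ge c>0$.

Let $\eta(t)=\exp(-1/(1-t^2))$ for $|t|<1$, and $\eta(t)=0$ otherwise. Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For large $k$, set
$$w_k(x)=k^{-1}\eta(x_1)\eta(x_2)\vartheta(kx_2)e^{-kx_2}g(kx_1).$$
Then $|\nabla^iw_k|\le c_ik^{i-1}$. In $(-1,1)\times(-1/k,1)$,
$$a(\nabla w_k)=\big(\eta(x_1)\eta(x_2)e^{-kx_2}\big)^{p-1}a(\Xi),\qquad\Xi=\big(g'+\alpha g,\,-(1+\beta)g\big),$$
where $\alpha=(\log\eta)'(x_1)/k$ and $\beta=-(\log\eta)'(x_2)/k\ge-\frac12$.

Since $|\Xi|\ge c/(1+|\alpha|)$, the derivatives of $a(\Xi)$ with respect to $(kx_1,\alpha,\beta)$ grow at most polynomially in $\alpha$ and $\beta$. The factors $\eta^{p-1}$ absorb all powers of the derivatives of $\log\eta$. In the divergence, the coefficient of $k$ vanishes when $\alpha=\beta=0$, by the choice of $g$. Hence $a(\nabla w_k)$ is Lipschitz on $\{x_2>-1/k\}$, and
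$$|\operatorname{div}a(\nabla w_k)|\le c\ \text{ there},\qquad\int_{\{x_2>1/k\}}|\nabla a(\nabla w_k)|^2dx\ge c'k.\tag{6.5}$$
The lower bound comes from the $x_2$-derivative on $(-\frac12,\frac12)\times(\frac1k,\frac2k)$.

*Step 2: superposition.* Let $x^j=(2^{-j},0)$ and $\ell_j=2^{-j-2}$ for $j\ge1$. The squares $Q_j=x^j+[-\ell_j,\ell_j]^2$ are disjoint and lie in $B_1$. Set
$$w=\sum_jk_j^{-m}\ell_j\,w_{k_j}\Big(\frac{x-x^j}{\ell_j}\Big),\qquad u=x_2-(|x|-1)_+^{2m+1}+w,\qquad\Omega=\{u>0\}.$$
Choose $k_j\ge\ell_j^{-2}$ so large that the series converges in $C^m$, with small norm, and $|w|<\ell_j/k_j$ on $Q_j$. The function $u-w$ is concave, and is positive on a bounded nonempty set. So $\Omega$ is a bounded $C^m$ domain. Within $Q_j$, it contains $\{x_2>\ell_j/k_j\}$ and is contained in $\{x_2>-\ell_j/k_j\}$.

The stress $\mathcal A(\nabla u)$ is a Lipschitz field plus the sum of the disjointly supported fields $k_j^{-1/2}a(\nabla w_{k_j})((x-x^j)/\ell_j)$. By (6.5), $f=-\operatorname{div}\mathcal A(\nabla u)$ is bounded in $\Omega$, and by convexity $u$ is the weak solution to (D). Again by (6.5), each $Q_j$ contributes at least $c'$ to $\int_\Omega|\nabla(\mathcal A(\nabla u))|^2$. This integral is therefore infinite. ∎

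## 7. Necessity and best constants

We write $\langle\cdot\rangle$ for the mean of a periodic function.

*Proof of Theorem 2.2.* Fix $\xi\ne\eta$, and put
$$e=\frac{\xi-\eta}{|\xi-\eta|},\qquad\alpha=(\mathcal A(\xi)-\mathcal A(\eta))\cdot e>0,\qquad\beta=|\mathcal A(\xi)-\mathcal A(\eta)|.$$
By Lemma 3.1, it suffices to prove that $\beta\le C\alpha$.

*Step 1: oscillating data.* Define a continuous function $g$ on $[0,1]$ by
$$(\mathcal A(\eta+g(t)e)-\mathcal A(\eta))\cdot e=\alpha t,$$
and extend it to be even and $2$-periodic. Set $Y(t)=\mathcal A(\eta+g(t)e)$, so that $Y\cdot e$ is $\alpha$-Lipschitz. Let $G$ be a periodic primitive of $g-\langle g\rangle$, and let $\bar\xi=\eta+\langle g\rangle e$.

Choose a cube $Q\Subset\Omega$ and $U\in C_0^\infty(\Omega)$ with $\nabla U=\bar\xi$ on $Q$. Choose $\chi_k\in C_0^\infty(Q)$ with $0\le\chi_k\le1$, $\chi_k\to1$ in $Q$ and $|\nabla\chi_k|\le c\sqrt k$. With $\delta=k^{-1/2}$, define
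$$U_k=U+\min\{1/k,\operatorname{dist}(x,\mathbb R^n\setminus Q)\}\,G(kx\cdot e),$$
$$W_k=\mathcal A(\nabla U)*\rho_\delta+\chi_k\big((Y*\rho_\delta)(kx\cdot e)-\mathcal A(\bar\xi)\big).$$
The fields $\nabla U_k$ and $W_k$ are uniformly bounded, and $W_k-\mathcal A(\nabla U_k)\to0$ in measure. For large $k$, the function $f_k=-\operatorname{div}W_k$ belongs to $C_0^\infty(\Omega)$, has mean zero, and satisfies
$$\|f_k\|_2\le k\alpha|Q|^{1/2}+c\sqrt k.\tag{7.1}$$

*Step 2: the solutions follow the oscillation.* The weak solution $u_k$ with datum $f_k$ minimizes $\int_\Omega(F(\nabla v)-W_k\cdot\nabla v)$. By superlinearity, the gradients $\nabla u_k$ are equi-integrable. Comparison with $U_k$ gives
$$\int_\Omega\big[F(\nabla u_k)-F(\nabla U_k)-\mathcal A(\nabla U_k)\cdot\nabla(u_k-U_k)\big]\le\int_\Omega(W_k-\mathcal A(\nabla U_k))\cdot\nabla(u_k-U_k)\to0.$$
By strict convexity, $\nabla u_k-\nabla U_k\to0$ in measure. Hence $\mathcal A(\nabla u_k)-Y(kx\cdot e)\to0$ in measure on $Q$.

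*Step 3: conclusion.* Set
$$z_k=\min\{|\mathcal A(\nabla u_k)-\mathcal A(\eta)|,\beta\},\qquad z=\min\{|Y-\mathcal A(\eta)|,\beta\}.$$
Then $\|\nabla z_k\|_2\le C\|f_k\|_2$ and $z_k-z(kx\cdot e)\to0$ in $L^1(Q)$. For smooth $2$-periodic $\psi$ and $\chi\in C_0^\infty(Q)$, integration by parts gives
$$\frac1k\int_Q(\partial_ez_k)\,\psi(kx\cdot e)\,\chi\,dx\to-\langle z\psi'\rangle\int_Q\chi\,dx.$$
Apply the Cauchy–Schwarz inequality and (7.1), and let $\chi\uparrow1$. We get $|\langle z\psi'\rangle|\le C\alpha\langle\psi^2\rangle^{1/2}$. So $z\in W^{1,2}_{\rm loc}(\mathbb R)$ and $\langle z'^2\rangle^{1/2}\le C\alpha$. Since $z(0)=z(2)=0$ and $z(1)=\beta$, we conclude that $\beta\le\langle|z'|\rangle\le C\alpha$. ∎

*Proof of Theorem 2.3 (i).* Take
$$F(\xi)=\tfrac12\big(|\xi'|^2+K\xi_n^2\big),\qquad\Omega=\{\sqrt K|x'|+|x_n|<1\},\qquad u=x_n|x'|^2+\frac{x_n^3-3x_n}{3K}.$$
Then
$$V=\big(2x_nx',\;K|x'|^2+x_n^2-1\big),\qquad f=-2nx_n,\qquad|\nabla V|^2=4nx_n^2+4(1+K^2)|x'|^2.$$
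The outer normal is parallel to $(\sqrt Kx'/|x'|,\operatorname{sign}x_n)$. The scalar product of this vector with $V$ is
$$\operatorname{sign}(x_n)\big((\sqrt K|x'|+|x_n|)^2-1\big),$$
which vanishes on $\partial\Omega$. So $u$ solves (N).

The integral of $s^at^b$ over the triangle $\{s,t>0,\ s+t<1\}$ equals $a!\,b!/(a+b+2)!$. It follows that $\int_\Omega|x'|^2=\frac{n(n-1)}{2K}\int_\Omega x_n^2$. Hence
$$\frac{\|\nabla V\|_2^2}{\|f\|_2^2}=\frac1n+\frac{n-1}n\,\frac{K^2+1}{2K}=C_{n,K}^2.\qquad∎$$

*Proof of Theorem 2.3 (ii).* The case $K=1$ is contained in Theorem 2.2, so let $K>1$. By translation and the scaling $v\mapsto sv(\cdot/s)$, the assumption gives
$$\|\nabla(\mathcal A(\nabla v))\|_2\le C\|\operatorname{div}\mathcal A(\nabla v)\|_2\tag{7.2}$$
for all $v\in C_0^\infty(\mathbb R^n)$ and all smooth $K$-quasiuniformly convex $F$.

*Step 1: oscillating integrands.* Let $\psi(\xi)=|\xi|-\xi_n$. Set $\omega=\nabla\psi/|\nabla\psi|$ on $\{\psi>0\}$, and $\omega=0$ elsewhere. Take $\chi\in C_0^\infty(\{\psi>0\})$ with $0\le\chi\le1$, and a smooth periodic $h$ with $1/K<1+h''<K$. Define
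$$F_j(\xi)=\tfrac12|\xi|^2+j^{-2}\chi\,|\nabla\psi|^{-2}h(j\psi).$$
Then $\nabla^2F_j=\mathrm{Id}+t_j\,\omega\otimes\omega+O(1/j)$, where $t_j=\chi h''(j\psi)$. So $F_j$ is $K$-quasiuniformly convex for large $j$.

Write $M=\nabla^2v$, and evaluate $\omega$, $\chi$ and $t_j$ at $\nabla v$. Inequality (7.2) reads
$$\int\big(|M|^2+(2t_j+t_j^2)|M\omega|^2\big)\le C^2\int(\Delta v+t_jM\omega\cdot\omega)^2+O(1/j).$$
On the open set where $M\omega\ne0$, the phase $\psi(\nabla v)$ has nonzero gradient. There $t_j\rightharpoonup0$ and $t_j^2\rightharpoonup\langle h''^2\rangle\chi^2$, weakly-$*$ in $L^\infty$.

Let $j\to\infty$, and extend the resulting inequality to $W^{2,2}(\mathbb R^n)$ by density. Then let $\chi\uparrow1$ on $\{\psi>0\}$. Finally, let $h''$ approach a mean-zero function with the two values $K-1$ and $1/K-1$, so that $\langle h''^2\rangle\to\gamma=(K-1)^2/K$. Since $\int|M|^2=\int(\Delta v)^2$, we obtain
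$$\int\big((\Delta v)^2+\gamma|M\omega|^2\big)\le C^2\int\big((\Delta v)^2+\gamma(M\omega\cdot\omega)^2\big).\tag{7.3}$$

*Step 2: a test function.* Let $r=|x'|$, $y=x_n$ and $v=e^{-r}\cos y$. Since $n\ge4$, we have $e^{-r}\in W^{2,2}(\mathbb R^{n-1})$. The plane spanned by $\partial_r$ and $\partial_y$ is invariant under $M$. In this plane,
$$\nabla v=-e^{-r}(\cos y,\sin y),\qquad\omega\parallel(\cos y,\,1+\sin y),\qquad M=e^{-r}\begin{pmatrix}\cos y&\sin y\\ \sin y&-\cos y\end{pmatrix}.$$
Hence $M\omega\cdot\omega=0$ and $|M\omega|=e^{-r}$ a.e. Moreover $\Delta v=-(n-2)r^{-1}e^{-r}\cos y$. The mean in $y$ of $\int(\Delta v)^2dx'$ is therefore
$$\frac{(n-2)^2}2\int r^{-2}e^{-2r}dx'=\frac{2(n-2)}{n-3}\int e^{-2r}dx'.$$
Cut off $v$ in the layers $T<|y|<T+1$, apply (7.3), divide by $2T$ and let $T\to\infty$. This gives $C^2\ge1+\gamma\frac{n-3}{2(n-2)}$, as claimed. ∎

## References

1. G. Acosta, R. Durán, *An optimal Poincaré inequality in $L^1$ for convex domains*, Proc. Amer. Math. Soc. 132 (2004).
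2. C. A. Antonini, A. Cianchi, G. Ciraolo, A. Farina, V. Maz'ya, *Global second-order estimates in anisotropic elliptic problems*, arXiv:2307.03052.
3. P. Bénilan, L. Boccardo, T. Gallouët, R. Gariepy, M. Pierre, J. L. Vázquez, *An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations*, Ann. Scuola Norm. Sup. Pisa 22 (1995).
4. A. Cianchi, V. Maz'ya, *Second-order two-sided estimates in nonlinear elliptic problems*, Arch. Ration. Mech. Anal. 229 (2018).
5. C. De Filippis, T. Kuusi, G. Mingione, *Nonlinear Calderón–Zygmund theorems*, arXiv:2612.00590.
6. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
7. U. Guarnotta, S. Mosconi, *A general notion of uniform ellipticity and the regularity of the stress field for elliptic equations in divergence form*, arXiv:2105.12546.
8. L. V. Kovalev, *Quasiconformal geometry of monotone mappings*, J. London Math. Soc. 75 (2007).
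9. O. A. Ladyzhenskaya, N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.
10. J. L. Lewis, *Note on a theorem of Wolff*, in Holomorphic Functions and Moduli I, Springer, 1988.
11. G. M. Lieberman, *Boundary regularity for solutions of degenerate elliptic equations*, Nonlinear Anal. 12 (1988).
12. Q. Miao, F. Peng, Y. Zhou, *A global second order Sobolev regularity for $p$-Laplacian type equations with variable coefficients in bounded domains*, arXiv:2207.06143.
13. D. Mitrea, M. Mitrea, L. Yan, *Boundary value problems for the Laplacian in convex and semiconvex domains*, J. Funct. Anal. 258 (2010).
14. L. E. Payne, H. F. Weinberger, *An optimal Poincaré inequality for convex domains*, Arch. Rational Mech. Anal. 5 (1960); see also M. Bebendorf, Z. Anal. Anwendungen 22 (2003).
15. G. Spadaro, D. Vuono, *Second-order boundary estimates for solutions to a class of quasilinear elliptic equations*, arXiv:2507.16402.
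16. T. H. Wolff, *Gap series constructions for the $p$-Laplacian*, J. Anal. Math. 102 (2007).
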